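\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Kbar}{\overline{\mathbb{K}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\NT}{NT}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\id}{id}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\title{Spaces of matrices with few eigenvalues: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

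\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a field whose characteristic is not $2$. De Seguins Pazzis proved that a linear space of
$n\times n$ matrices has dimension at most $\binom n2+2$ if $n\geq3$ and its members have at most two eigenvalues in $\K$,
and at most $\binom n2+1$ if they have at most one non-zero eigenvalue in $\K$.
He also classified the spaces that reach these bounds when eigenvalues are counted in an algebraic closure.

We give short proofs of all these results, small fields and characteristic $3$ included.
The bounds come from a count of pairs of points in a grid. The classification comes from a lemma on rank $1$ perturbations.
\end{abstract}

\noindent\emph{AMS MSC:} 15A30, 15A18

\noindent\emph{Keywords:} matrix space, spectrum, rank one operator, invariant subspace

\section{Introduction and main results}

\subsection{Main issues}

Throughout, $\K$ is a field of characteristic not $2$, with algebraic closure $\Kbar$.
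We write $\NT_n$ for the space of strictly upper-triangular matrices in $\Mat_n(\K)$, and $\simeq$ for similarity of matrix spaces.
As in \cite{Few}, a linear space of matrices or endomorphisms is \textbf{$k$-spec} if each of its members has at most $k$ eigenvalues in $\K$,
and \textbf{$k^\star$-spec} if each has at most $k$ non-zero eigenvalues in $\K$.
Counting in $\Kbar$ instead defines \textbf{$\ol k$-spec} and \textbf{$\ol k^\star$-spec} spaces.
One asks how large such a space can be, and what the largest ones are.
The model is the following classical result.

\begin{theo}[Gerstenhaber \cite{Ger}; see \cite{MOR} for small fields]
A linear space of nilpotent matrices in $\Mat_n(\K)$ has dimension at most $\binom n2$, with equality only if it is similar to $\NT_n$.
\end{theo}

Quinlan \cite{Qui} and de Seguins Pazzis \cite{Rank} extended the bound to $0^\star$-spec spaces, and $1$-spec spaces were treated in \cite{Sole}.
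For two eigenvalues, the first results were obtained in characteristic $0$ by Omladi\v c and \v Semrl \cite{OSe} and by Loewy and Radwan \cite{LR}.
De Seguins Pazzis \cite{Few} then settled all fields of characteristic not $2$, and he has recently obtained the bounds in characteristic $2$ \cite{Few2}.
Over algebraically closed fields of characteristic $0$, Omladi\v c and \v Sivic \cite{OSi} found the bound for every $k$ by means of Borel's fixed point theorem.
Their description of the extremal spaces takes the classification in \cite{Few} as an input.

We know of no earlier proof of the theorems of \cite{Few}, in their full generality, other than the original one.
The purpose of this article is to give a much shorter one. Gerstenhaber's theorem is the only result quoted,
and it serves only for the classification.

\subsection{Additional notation}

The letter $E$ denotes a vector space of finite dimension $n\geq 1$ over $\K$.
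For a vector $x$ and a linear form $f$, the operator $x\otimes f$ is $y\mapsto f(y)x$; its trace is $f(x)$.
Let $\cV$ be a linear subspace of $\End(E)$, let $x\neq0$, and let $H$ be a hyperplane of $E$. We put
$$\cV x=\{ux : u\in\cV\},\qquad \cV_x=\{u\in\cV : ux=0\},$$
$$\cV^H=\{u_{|H} : u\in\cV,\ \im u\subset H\}\subset\End(H),$$
and we let $\ol{\cV_x}$ be the space of operators induced by $\cV_x$ on $E/\K x$. By the rank theorem,
\begin{equation}\label{count}
\dim\cV=\dim\cV x+\dim\ol{\cV_x}+\dim\{f : f(x)=0,\ x\otimes f\in\cV\}.
\end{equation}
The members of $\cV_x$ are singular. Hence $\ol{\cV_x}$ is $(k-1)^\star$-spec when $\cV$ is $k$-spec, and likewise with bars.

The matrix units are written $E_{i,j}$. For spaces $\cA$ and $\cB$ of square matrices, $\cA\vee\cB$ consists of the matrices
$\left[\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right]$ with $A\in\cA$, $B\in\cB$ and $C$ arbitrary.
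For $I\subset\{1,\dots,n\}$, we put $D_I=\sum_{i\in I}E_{i,i}$.

\subsection{Upper bounds on the dimension}

\begin{theo}\label{bound}
Let $\cV$ be a linear subspace of $\Mat_n(\K)$. Then $\dim\cV\leq\binom n2+k$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\cV$ is $k^\star$-spec, with $k\in\{0,1\}$;
\item $\cV$ is $k$-spec, with $k\in\{1,2\}$ and $n\geq3$.
\end{enumerate}
\end{theo}

This contains Theorems 1.4 and 1.5 of \cite{Few}.

\subsection{Spaces of maximal dimension}

A $\ol k^\star$-spec or $\ol k$-spec space is \textbf{optimal} if it reaches the corresponding bound in Theorem \ref{bound}.
An optimal $\ol1$-spec subspace of $\Mat_3(\K)$ is \textbf{exceptional} if it is not similar to $\K I_3\oplus\NT_3$.
Below, $\cF$ and $\cG$ stand for exceptional spaces, and
$$\cW_{p,\cF}=\NT_p\vee\cF\vee\NT_{n-p-3}\qquad(0\leq p\leq n-3).$$
Let $\cG_4$ and $\cG'_4$ be the spaces of all matrices
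$\left[\begin{smallmatrix}A&C\\0&A\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}A&C\\0&A^T\end{smallmatrix}\right]$, respectively, with $A,C\in\Mat_2(\K)$.

\begin{theo}\label{star}
Every optimal $\ol1^\star$-spec subspace of $\Mat_n(\K)$ is similar to one of the following:
\begin{enumerate}[(I)]
\item $\K D_I\oplus\NT_n$, with $I$ non-empty;
\item $\cW_{p,\cF}$.
\end{enumerate}
\end{theo}

\begin{theo}\label{two}
For $n\geq3$, every optimal $\ol2$-spec subspace of $\Mat_n(\K)$ is similar to one of the following:
\begin{enumerate}[(I)]
\item $\K I_n\oplus\K D_I\oplus\NT_n$, with $I$ non-empty and proper;
\item $\K I_n\oplus\cW_{p,\cF}$, with $n\geq4$;
\item $\cG_4$ or $\cG'_4$, with $n=4$;
\item $\cF\vee\cG$, with $n=6$.
\end{enumerate}
\end{theo}

Conversely, the listed spaces are clearly optimal. The same induction reproves the next result of \cite{Sole},
by which exceptional spaces occur only in characteristic $3$.

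\begin{theo}\label{one}
For $n\geq3$, every optimal $\ol1$-spec subspace of $\Mat_n(\K)$ is similar to $\K I_n\oplus\NT_n$, unless $n=3$ and $\K$ has characteristic $3$.
\end{theo}

\begin{prop}\label{unique}
In Theorems \ref{star} and \ref{two}, the space determines its type, the integer $p$, and the similarity classes of $\cF$ and $\cG$.
It determines $I$ in Theorem \ref{star}, and $I$ up to complementation in Theorem \ref{two}. Moreover $\cG_4\not\simeq\cG'_4$.
\end{prop}

Together, these statements give Proposition 1.6 and Theorems 1.7 to 1.10 of \cite{Few}.

\subsection{Structure of the article}

Section \ref{rankone} contains the two main tools. The first is the existence of a \emph{good vector}.
This notion, its use in an induction, and the obstruction given by the eigenvalues $1$ and $-1$ are due to de Seguins Pazzis.
In \cite{Few}, existence requires a separate induction on a stronger statement, a covering lemma and a bound on totally singular subspaces.
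We replace all three with one count of pairs. Theorem \ref{bound} follows in Section \ref{boundsection}.

The second tool shows that a nilpotent operator of rank $1$ in a $\ol2$-spec space is trace-orthogonal to the whole space.
Trace orthogonality was applied to Gerstenhaber's problem in \cite{MOR}.
Pencils of complex polynomials with two roots appear in \cite{OSi}, and our Wronskian estimate is the familiar one from the Mason--Stothers theorem \cite{Sto}.
The consequence, drawn in Section \ref{basic}, is that the induction hypothesis applies at \emph{every} non-zero vector, good or not.
This is what shortens the classification, which fills Sections 4 to 11 of \cite{Few}: outside small sizes and exceptional blocks,
it reduces to the fact that planes which meet pairwise share a line or lie in a space of dimension $3$.

Uniqueness is proved in Section \ref{uniquesection}. Theorems \ref{star}, \ref{two} and \ref{one} are proved together, by induction on $n$,
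in Sections \ref{starsection} to \ref{threesection}. The last section uses a vector and a hyperplane jointly, an idea taken from
the diagonal-compatibility method of \cite{Few}. The normal forms of exceptional spaces \cite{Sole} are never needed.

\section{On the operators of rank $1$ and trace $0$}\label{rankone}

\subsection{Good vectors}

A non-zero vector $x$ is \textbf{$\cV$-good} if $\cV$ contains no operator $x\otimes f$ with $f\neq0$ and $f(x)=0$.

\begin{lemma}\label{good}
Let $\cV\subset\End(E)$ be $1^\star$-spec, or $2$-spec with $n\geq3$. Then the $\cV$-good vectors span $E$.
\end{lemma}

\begin{proof}
Otherwise, choose coordinates in which every good vector has last coordinate $0$, and let $S=\{-1,0,1\}^{n-1}\times\{1\}$.
For each $x\in S$, choose $f_x\neq0$ with $f_x(x)=0$ and $x\otimes f_x\in\cV$.

A non-zero linear form vanishes on at most a third of $S$: if it involves one of the first $n-1$ coordinates, vary that coordinate;
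if not, it has no zero in $S$. So $f_x(y)\neq0$ for at least two thirds of the pairs $(x,y)\in S^2$, and the same holds for $f_y(x)\neq0$.
Some pair therefore satisfies both conditions. Then $x$ and $y$ are independent, and
$$\frac{x\otimes f_x}{f_x(y)}+\frac{y\otimes f_y}{f_y(x)}\in\cV$$
has rank $2$ and exchanges them. It has the eigenvalues $1$ and $-1$, and also $0$ if $n\geq3$. This is a contradiction.
\end{proof}

\subsection{Rank $1$ perturbations}

The next lemma is used only for the classification.

\begin{lemma}\label{pencil}
Let $\cV\subset\End(E)$ be $\ol2$-spec, with $n\geq3$, and let $x\otimes f\in\cV$ with $f(x)=0$.
Then $f(vx)=f(v^3x)=0$ for all $v\in\cV$.
\end{lemma}

\begin{proof}
Consider the rational function
$$R(t)=f\bigl((t\id-v)^{-1}x\bigr)=\sum_{j\geq1}f(v^jx)\,t^{-j-1}.$$
Since $2$ and $4$ are non-zero in $\K$, it suffices to prove that $R'=0$. Assume not.
Write $R=Q/P$ in lowest terms, with $P$ monic of degree $d$. Then $0\leq\deg Q\leq d-2$, and the characteristic polynomial of $v$ factors as $CP$.
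For $s\in\K$, the characteristic polynomial of $v+s\,x\otimes f$ is $CP(1-sR)=C(P-sQ)$.

Let $r_s\leq2$ be the number of distinct roots of $P-sQ$ in $\Kbar$. The polynomials $P-sQ$ are pairwise coprime.
A root of multiplicity $m$ of one of them has multiplicity at least $m-1$ in
$$P'Q-PQ'=(P-sQ)'Q-(P-sQ)Q',$$
which is non-zero and has degree at most $2d-3$. Hence
\begin{equation}\label{wronskian}
\sum_{s\in T}(d-r_s)\leq2d-3\quad\text{for every finite }T\subset\K.
\end{equation}
For $\#T=3$, this reads $\sum_{s\in T}r_s\geq d+3\geq5$. Thus two of the polynomials $P-sQ$ have two roots each.
A root of $C$ would be common to both, so $C=1$ and $d=n\geq3$.
The same inequality now forces $d=3$ and $r_s=2$ for every $s\in\K$, and then \eqref{wronskian} gives $\#\K=3$.
Over a finite field, a cubic with a double root and a simple root has both roots in that field.
Our three coprime cubics thus have six distinct roots in $\K$, which is absurd.
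\end{proof}

\section{Proof of the upper bounds}\label{boundsection}

We prove Theorem \ref{bound} by induction on $n$. Part (a) is trivial for $n=1$.
For $n=2$, take a basis that begins with a good vector. The upper-triangular members of $\cV$ form a subspace of codimension at most $1$,
and they are determined by their diagonals. These diagonals are all zero if $k=0$, and none equals $(1,-1)$ if $k=1$.
Hence $\dim\cV\leq1+k$.

Let $n\geq3$. For (b), apply \eqref{count} to a good vector $x$, and (a) to $\ol{\cV_x}$:
$$\dim\cV\leq n+\binom{n-1}2+k-1=\binom n2+k.$$
For (a), if $I_n\notin\cV$, apply (b) to the $(k+1)$-spec space $\K I_n\oplus\cV$.
If $I_n\in\cV$, then $k=1$ and $\cV$ is $1$-spec, because two distinct eigenvalues could both be made non-zero by adding a scalar matrix.
So (b) applies again. \qed

\section{Basic lemmas on optimal spaces}\label{basic}

\begin{lemma}\label{every}
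Let $\cV\subset\End(E)$ be an optimal $\ol k$-spec space, with $k\in\{1,2\}$ and $n\geq3$.
Then $\id\in\cV$, and the following hold for every $x\neq0$ and every hyperplane $H$.
\begin{enumerate}[(a)]
\item $\ol{\cV_x}$ and $\cV^H$ are optimal $\ol{k-1}^{\,\star}$-spec spaces.
\item If $f(\cV x)=0$, then $x\otimes f\in\cV$. In particular, if $Y$ is $\cV$-invariant, then $\cV$ contains every operator that vanishes on $Y$ and has range in $Y$.
\item If $\cV x=\K x$, then $\cV\simeq\K I_n\oplus(\NT_1\vee\ol{\cV_x})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\K\id+\cV$ is $\ol k$-spec, so it equals $\cV$.
By Lemma \ref{pencil}, the forms in the last term of \eqref{count} vanish on $\cV x$. That term is therefore at most $n-\dim\cV x$, and
$$\dim\cV\leq n+\dim\ol{\cV_x}\leq\binom n2+k.$$
Equality holds throughout, which proves (b) and the optimality of $\ol{\cV_x}$. Transposing gives the optimality of $\cV^H$.
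Under the assumption of (c) we have $\cV=\K\id\oplus\cV_x$, and (b) gives the stated form.
\end{proof}

\begin{lemma}\label{chain}
Exceptional spaces are irreducible. For $\NT_n$ and for each space listed in Theorems \ref{star} and \ref{two}, the invariant subspaces are exactly the members of the flag
$0=Y_0\subset\dots\subset Y_m=\K^n$ defined by the diagonal blocks.
Such a space contains $y\otimes f$ whenever $y\in Y_i$ and $f(Y_i)=0$.
\end{lemma}

Here $\NT_p$ counts as $p$ blocks of size $1$.

\begin{proof}
If an exceptional space were reducible, it or its transpose would have an invariant line.
By Lemma \ref{every}(c) and Gerstenhaber's theorem, it would be similar to $\K I_3\oplus\NT_3$.

Hence all the diagonal blocks of the spaces in question are irreducible. These spaces contain all strictly block upper-triangular matrices,
which gives the last assertion. An invariant subspace contained in $Y_i$ but not in $Y_{i-1}$ therefore contains $Y_{i-1}$, and it equals $Y_i$ by irreducibility.
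\end{proof}

\section{Uniqueness}\label{uniquesection}

Let $P$ conjugate one listed space to another. By Lemma \ref{chain}, the two sequences of block sizes agree and $P$ is block upper-triangular.
This determines the type, the integer $p$ and the similarity classes of the diagonal blocks.
In type (I), conjugation by $P$ preserves the space, so the two spaces are equal, and the assertions on $I$ follow.
Finally, $\cG_4$ is closed under multiplication and $\cG'_4$ is not, as observed in \cite{Few}.
This proves Proposition \ref{unique}. \qed

\section{Large spaces with at most one non-zero eigenvalue}\label{starsection}

We prove Theorem \ref{star} for $n\leq2$, and deduce it for $n\geq3$ from Theorems \ref{two} and \ref{one} in the same size.
Let $\cW$ be an optimal $\ol1^\star$-spec space.

If $\cW$ is upper-triangular, it has type (I). Indeed, $\cW+\NT_n$ is $\ol1^\star$-spec, so $\NT_n\subset\cW$,
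and the diagonals form a line spanned by a vector whose non-zero entries are equal. This covers $n=1$.
For $n=2$, the space contains a non-zero matrix of trace $0$, which must be nilpotent. We may assume that it is $E_{1,2}$.
Lemma \ref{pencil}, applied to $\{w\oplus0 : w\in\cW\}\subset\Mat_3(\K)$, shows that $\cW$ is upper-triangular.

Let $n\geq3$. If $I_n\in\cW$, then $\cW$ is $\ol1$-spec, as in Section \ref{boundsection}. By Theorem \ref{one}, it has type (I) or is exceptional.
Otherwise $\cV=\K I_n\oplus\cW$ is an optimal $\ol2$-spec space, which we may take from the list of Theorem \ref{two}.
Type (I) has just been settled. In type (III), the upper-left blocks of $\cW$ would form a $1^\star$-spec subspace of $\Mat_2(\K)$ of dimension at least $3$,
contrary to Theorem \ref{bound}.

In types (II) and (IV), each $w\in\cV$ has a sole eigenvalue $\lambda(w)$ on the block $\cF$, and a sole eigenvalue $\mu(w)$ on the remaining blocks.
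Let $D\in\cV$ be the diagonal matrix with $\lambda(D)=1$ and $\mu(D)=0$.
The hyperplane $\cW$ meets $\Vect(D,I_n-D)$ in a line other than $\K I_n$, so it contains $D$ or $I_n-D$.
If $I_n-D\in\cW$, adding its multiples to $w\in\cW$ shows that $\lambda(w)=0$.
Then $\cF$ is the sum of $\K I_3$ and a nilpotent space, and Gerstenhaber's theorem contradicts its being exceptional.
Hence $D\in\cW$, and in the same way $\mu$ vanishes on $\cW$. This excludes type (IV), and it gives $\cW=\cW_{p,\cF}$ in type (II). \qed

\section{Large spaces with at most two eigenvalues (I)}\label{twosection}

\subsection{Setting up the induction}\label{setup}

Let $n\geq3$, and assume Theorems \ref{star}, \ref{two} and \ref{one} in all smaller sizes.
From now on, $\cV\subset\End(E)$ is an optimal $\ol k$-spec space, with $k\in\{1,2\}$.
By Lemma \ref{every}(a), every $\ol{\cV_x}$ and every $\cV^H$ is similar to $\NT_{n-1}$ if $k=1$, and to a space from Theorem \ref{star} if $k=2$.

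\emph{We are done as soon as $\cV$ has an invariant line.} In that case, Lemma \ref{every}(c) gives $\cV\simeq\K I_n\oplus\NT_n$ if $k=1$,
and type (I) or (II) if $k=2$.

\subsection{The case $n=3$}\label{size3}

There is nothing to prove if $k=1$ and the characteristic is $3$, so we exclude that case.
For each $x\neq0$, the space $\cV_x$ is triangularizable and contains a nilpotent operator $u_x$ that is non-zero on $E/\K x$.
Let $\cN$ be the span of the $u_x$.

\begin{claim}
Every member of $\cN$ is nilpotent.
\end{claim}

\begin{proof}
Suppose first that the characteristic is not $3$, so that $\#\K\geq5$. For nilpotent $u,u'\in\cV$, the characteristic polynomial of $su+u'$
has the form $t^3-\tau st-(\alpha s^2+\beta s)$. Its discriminant vanishes, so $4\tau^3s=27(\alpha s+\beta)^2$ for all $s\neq0$.
Hence $\alpha=\beta=\tau=0$, and the nilpotent members of $\cV$ form a linear subspace.

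Now let the characteristic be $3$, with $k=2$. If $v\in\cV$ has eigenvalues $a,a,b$, then $\tr v=b-a$,
and the coefficient of $t$ in its characteristic polynomial is $c(v)=-a\tr v$.
So $\cF=\cV\cap\Ker\tr$ is $\ol1$-spec, and by Theorem \ref{bound} it is optimal and a hyperplane of $\cV$.
The quadratic form $c$ vanishes on $\cF$. Thus $c=\ell\cdot\tr$ for a linear form $\ell$ on $\cV$, and $\ell(v)=-a$ whenever $\tr v\neq0$.

Lemma \ref{every}(b) for $\cF$ and Lemma \ref{pencil} for $\cV$ give $\cV x=\cF x$. Hence $\cV_x$ contains some $w$ with $\tr w\neq0$.
As $w$ and $w+u_x$ have the same characteristic polynomial, $\ell(u_x)=0$. Thus $\cN\subset\cF\cap\Ker\ell$.
Fix one such $w$ and put $D=w+\ell(w)\id$, so that $\tr D\neq0$ and $\ell(D)=0$. For $u\in\cN$, both $u+D$ and $u-D$ are singular, whence
$$0=\det(u+D)+\det(u-D)=2\det u+2\tr(u\adj D).$$
The determinant is therefore linear on $\cN$. It vanishes at every $u_x$, hence on $\cN$. Singular members of $\cF$ are nilpotent.
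\end{proof}

Suppose that $\dim\cN\leq2$. Then the evaluations $u\in\cN\mapsto ux$ form a linear space of maps of rank at most $1$.
The maps in such a space have their ranges in one line, or all vanish on one hyperplane.
A common range $\K e$ contradicts the choice of $u_e$. A common hyperplane of $\cN$ would be zero, and a generator of $\cN$ would then kill every vector.

So $\dim\cN\geq3$, and $\cN\simeq\NT_3$ by Gerstenhaber's theorem. For some $e\neq0$, the space $\cV$ thus contains all $e\otimes f$ with $f(e)=0$.
By Lemma \ref{pencil}, the line $\K e$ is invariant.

\subsection{A family of planes}

Let $n\geq4$. In the rest of this section, assume that \emph{every $\ol{\cV_x}$ has an invariant line} $P_x/\K x$.
This is automatic if $k=1$ or if the characteristic is not $3$. The plane $P_x$ is $\cV_x$-invariant, and Lemma \ref{chain} gives:
\begin{equation}\label{lift}
\text{if $y\in P_x$ and $f(P_x)=0$, then $y\otimes f+x\otimes g\in\cV$ for some $g$ with $g(x)=0$.}
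\end{equation}

\begin{claim}
If any two of the planes $P_x$ have a non-zero intersection, then $\cV$ has an invariant line.
\end{claim}

\begin{proof}
The planes cover $E$, so they do not lie in a subspace of dimension $3$. Hence they share a line $\K e$, and $P_x=\Vect(e,x)$ for $x\notin\K e$.

Let $x$ be a vector whose class in $E/\K e$ is $\ol{\cV_e}$-good, and let $f(P_x)=0$. Take $u=e\otimes f+x\otimes g$ as in \eqref{lift}.
Suppose that $g(e)\neq0$. Then $P_x\cap\Ker u=\K x$ while $\dim\Ker u\geq2$, so $u$ kills some $x'\notin P_x$.
It follows that $ue=g(e)x$ lies in $P_{x'}=\Vect(e,x')$, which is false.

So $g(e)=0$ and $u\in\cV_e$, and the choice of $x$ forces $g=0$. Lemma \ref{pencil} now gives $f(\cV e)=0$, and hence $\cV e\subset P_x$.
By Lemma \ref{good}, there are two such vectors $x$ that are independent modulo $e$. Therefore $\cV e=\K e$.
\end{proof}

Suppose now that $P_{x_1}\cap P_{x_2}=0$, and write $P_{x_i}=\Vect(x_i,y_i)$.
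For $i=1,2$, choose a form $f_i$ that vanishes at $x_1,x_2,y_i$ and takes the value $1$ at $y_{3-i}$.
Take $u_i=y_i\otimes f_i+x_i\otimes g_i$ as in \eqref{lift}.
Then $u_1+u_2$ stabilizes $\Vect(x_1,x_2)$ and exchanges $y_1$ and $y_2$ modulo that plane.
It has the eigenvalues $1$ and $-1$, and its rank is at most $4$. Hence $k=2$ and $n=4$.

\subsection{Two disjoint planes in dimension $4$}

We show that this last situation leads to type (III).
A polynomial $t^4+c_2t^2+c_1t+c_0$ with at most two roots in $\Kbar$ has one of the forms
$$(t^2-\lambda^2)^2,\qquad(t-\lambda)^3(t+3\lambda)=t^4-6\lambda^2t^2+8\lambda^3t-3\lambda^4.$$
Consequently:
\begin{enumerate}[(i)]
\item if $c_2=0$, then $c_0=0$;
\item for a given $c_2\neq0$, there are at most two possible values of $c_0$, and $c_0=c_2^2/4$ implies $c_1=0$.
\end{enumerate}
Let $J=E_{1,2}\in\Mat_2(\K)$. In the basis $(x_1,y_1,x_2,y_2)$, statement \eqref{lift} provides members
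$\left[\begin{smallmatrix}aJ&B\\0&0\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}0&0\\C&bJ\end{smallmatrix}\right]$ of $\cV$
in which the second rows of $B$ and $C$ can be prescribed.
For $u_1$ and $u_2$, these rows are $(0,1)$. The square roots of $B_{1,1}C_{1,1}$ are then eigenvalues of $u_1+u_2$, so $B_{1,1}C_{1,1}=1$.
Replace $(x_1,y_1)$ with $(u_1x_2,u_1y_2)$, which preserves $\K x_1$. Now $\cV$ contains
$$u_1=\begin{bmatrix}aJ&I_2\\0&0\end{bmatrix},\qquad
u_2=\begin{bmatrix}0&0\\I_2+\kappa J&bJ\end{bmatrix},\qquad
u_3=\begin{bmatrix}0&0\\C'&b'J\end{bmatrix},$$
where we choose $C'_{2,1}=1$ and, by subtracting a multiple of $u_2$, arrange that $\tr C'=0$.
The characteristic polynomial of any matrix $\left[\begin{smallmatrix}aJ&I_2\\C&bJ\end{smallmatrix}\right]$ is
$$\det\bigl(t^2I_2-(a+b)tJ-C\bigr)=t^4-(\tr C)t^2-(a+b)C_{2,1}t+\det C.$$
Applying (i) to $u_1+u_3$ gives $\det C'=0$. Hence $u_1+su_2+\sigma u_3$ has characteristic polynomial
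$$t^4-2st^2-\sigma(a+sb+\sigma b')t+s^2-s\sigma\kappa.$$
Fixing $s=1$ and varying $\sigma$, we get $\kappa=0$ from (ii). Then (ii) with $s,\sigma\in\{1,-1\}$ gives $a=b=b'=0$.

The two planes now play symmetric roles, so $\cV$ also contains some $u_4=\left[\begin{smallmatrix}0&B'\\0&0\end{smallmatrix}\right]$ with $B'$ non-zero and nilpotent.
After the same change of basis in both planes, we have $C'=E_{2,1}$, while $u_1$ and $u_2$ keep their matrices.
Lemma \ref{pencil} gives $\tr(u_3u_4)=0$, so $B'$ is a multiple of $E_{2,1}$.
Thus, if $\xi_i$ is the coordinate form of $x_i$, the space $\cV$ contains $y_2\otimes\xi_1$ and $r=y_1\otimes\xi_2$.

For $v\in\cV$, apply Lemma \ref{pencil} to $v+r$ and to $v$. As $ry_2=0$ and $\xi_1\circ r=0$,
$$0=\xi_1\bigl((v+r)^3y_2\bigr)=\xi_1(v^3y_2)+\xi_1(vrvy_2)=\xi_1(vy_1)\,\xi_2(vy_2).$$
One of these two linear forms in $v$ is zero, and by symmetry we may assume that $\xi_1(\cV y_1)=0$.
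We also have $\xi_2(\cV y_1)=0$, since $r\in\cV$. So $\cV y_1$ is the plane $Y=\Vect(y_1,y_2)$, and $\cV=\K\id+\K u_2+\cV_{y_1}$.

The space $\ol{\cV_{y_1}}$ has size $3$ and an invariant line, so it is triangularizable.
It contains the operator $x_2\mapsto x_1\mapsto y_2\mapsto0$ induced by $u_1+y_2\otimes\xi_1$, which has a unique invariant complete flag.
Hence $\cV_{y_1}$ stabilizes $Y$ and $Y+\K x_1$. Likewise, $\cV_{y_2}$ stabilizes $Y$ and $Y+\K x_2$.
In particular, $Y$ is $\cV$-invariant.

Use the basis $(y_1,y_2,x_1,x_2)$. By Lemma \ref{every}(b), $\cV$ is determined by its pairs of diagonal blocks.
They form a space of dimension $4$ that contains $(I_2,I_2)$, $(E_{1,2},E_{1,2})$ and $(E_{2,1},E_{2,1})$.
Complete these to a basis with a pair $(A,B)$ in which $A$ is diagonal.
A corresponding operator lies in $\K\id+\cV_{y_i}$ for $i=1,2$, so $B$ is diagonal too.

For all but at most two $s\in\K$, both $A+E_{1,2}+sE_{2,1}$ and $B+E_{1,2}+sE_{2,1}$ have two distinct eigenvalues in $\Kbar$, and hence the same ones.
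So $\tr A=\tr B$ and $\det A=\det B$. Thus $A$ is not scalar, and either $B=A$ or $B=SA^TS^{-1}$, where $S=E_{1,2}+E_{2,1}$.
The other three pairs satisfy both relations. Therefore $\cV\simeq\cG_4$ or $\cV\simeq\cG'_4$.

This completes the induction when the characteristic is not $3$.

\section{Large spaces with at most two eigenvalues (II): characteristic $3$}\label{threesection}

In this section, $\K$ has characteristic $3$.

\subsection{A lemma on $4\times4$ matrices}

\begin{lemma}\label{four}
Let $A\in\Mat_3(\K)$ have trace $0$, let $r$ be a row and let $z$ be a column.
If $\left[\begin{smallmatrix}A&z\\r&s\end{smallmatrix}\right]$ has at most two eigenvalues in $\Kbar$ for every $s\in\K$, then $rz=rAz=0$.
\end{lemma}

\begin{proof}
Let $t^3+\alpha t-\delta$ be the characteristic polynomial of $A$. That of the larger matrix is $t^4-st^3+c_2t^2+c_1t+c_0$, where
$$c_2=\alpha-rz,\qquad c_1=-(\alpha s+\delta+rAz),\qquad c_0=\delta s-m,$$
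and $m$ does not depend on $s$. If it has a root of multiplicity at least $3$, it has the form $(t^3-\gamma)(t-s)$, so $c_2=0$ and $c_0=-sc_1$.
Otherwise it is a square, necessarily $(t^2+st+s^2-c_2)^2$, so
\begin{equation}\label{square}
c_1=-s(s^2-c_2),\qquad c_0=(s^2-c_2)^2.
\end{equation}
If $c_2=0$, then $c_0=-sc_1$ in both cases. Thus $\alpha s^2+(rAz)s+m=0$ for all $s$, and $rz=\alpha=rAz=0$.

If $c_2\neq0$, then \eqref{square} holds for all $s$. Its second equation at $s=0,1,-1$ gives $\delta=0$ and $2c_2=1$.
Its first equation at $s=0,1$ then gives $rAz=0$ and $\alpha=1-c_2=c_2$, so $rz=0$.
\end{proof}

\subsection{An invariant subspace of dimension $3$}

The remaining case is the one where $n\geq4$, $k=2$, and $\ol{\cV_x}\simeq\cF\vee\NT_{n-4}$ for some $x\neq 0$ and some exceptional $\cF$.
By Section \ref{setup}, we may assume that $\cV x\neq\K x$.

Let $\ol M=M/\K x$ be the invariant subspace of dimension $3$ on which $\cF$ acts, and put $\cA=\{u\in\cV_x : \im u\subset M\}$.
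The space $\ol\cA$ induced on $E/\K x$ consists of all operators with range in $\ol M$ whose restriction to $\ol M$ belongs to $\cF$.

\begin{claim}\label{contains}
One has $M\subset\cV x$.
\end{claim}

\begin{proof}
By Lemmas \ref{every}(b) and \ref{pencil}, $v^3x\in\cV x$ for all $v\in\cV$. For $w\in\cV_x$,
$$(w+v)^3x-(w-v)^3x=2w^2vx+2v^3x,$$
so $w^2$ stabilizes $\cV x$. Hence $\cV x/\K x$ is stable under $ww'+w'w$ for all $w,w'\in\ol\cA$.
Let $\pi\in\ol\cA$ be a projection onto $\ol M$. The map $w\mapsto\pi w+w\pi=w(\id+\pi)$ is a bijection of $\ol\cA$.
So the non-zero space $\cV x/\K x$ is $\ol\cA$-invariant. If it lies in $\ol M$, it equals $\ol M$ because $\cF$ is irreducible.
If not, it contains $\ol M$ because $\ol\cA y=\ol M$ for every $y\notin\ol M$.
\end{proof}

The members of $\cF$ have trace $0$. By Lemma \ref{good} for the transpose of $\cF$, there are forms $h_1,h_2,h_3$ on $E$,
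vanishing at $x$ and inducing a basis of the dual of $\ol M$, such that
\begin{equation}\label{goodform}
\text{$\cF$ contains no non-zero operator of the form $y\otimes h_i$.}
\end{equation}
Put $H_i=\Ker h_i$. Choose $D_i\in\cA$ that induces a projection onto $\ol M$ with kernel inside $H_i/\K x$.
Then $M=L_i\oplus\K x$, where $L_i=\Ker(D_i-\id)$, and $M\cap H_i=Z_i\oplus\K x$, where $Z_i=L_i\cap H_i$.

\begin{claim}\label{plane}
The plane $Z_i$ is $\cV^{H_i}$-invariant.
\end{claim}

\begin{proof}
We drop the index $i$. The operator $q=(\id-D)_{|H}$ belongs to $\cV^H$, vanishes on $Z$ and fixes $x$.
We first show that every $\cV^H$-invariant subspace $Y\not\subset Z$ contains $Z$.

Suppose that some $y\in Y$ lies outside $M$. Take $z\in Z$, and a form $f$ with $f(M)=0$ and $f(y)=1$.
Some $u\in\cA$ induces $z\otimes f$ modulo $x$, and its range lies in $H$. Hence $z=(\id-q)uy\in Y$.

Suppose instead that $Y\subset M$. Then $x\in qY\subset Y$. Let $g$ be any form on $E$ with $g(Y)=0$.
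By Lemma \ref{chain}, $\cV^H$ contains the restriction of $x\otimes g$, so $\cV$ contains some $x\otimes g+w\otimes h$.
This operator kills $x$, hence stabilizes $M$, and \eqref{goodform} gives $w=cx$ for some $c\in\K$.
By Lemma \ref{pencil} and Claim \ref{contains}, $g+ch$ vanishes on $M$. So $g(Z)=0$, and again $Z\subset Y$.

The invariant subspaces of $\cV^H$ form a chain. Let $Y^-$ be the largest one inside $Z$, and let $Y$ be the next one, so that $Z\subsetneq Y$.
If $Y^-\neq Z$, then $\dim Y/Y^-\geq2$. Hence $\cV^H$ has type (II), and $Y/Y^-$ is its exceptional block.
On that block $q$ is singular, hence nilpotent. Then $q$ is nilpotent on $H$, contrary to $qx=x$. Therefore $Z=Y^-$.
\end{proof}

\begin{claim}\label{vanish}
If $u\in\cA$ maps $M$ into $\K x$, then $u(M)=0$.
\end{claim}

\begin{proof}
Choose $y_1,y_2,y_3\in M$ with $h_i(y_j)=\delta_{i,j}$. Modulo $x$, the operator $u$ is a sum of terms $y_l\otimes f_l$ with $f_l(M)=0$, each of which lies in $\ol\cA$.
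So we may assume that $\im u\subset\Vect(x,y_l)$ for one index $l$. Given $j$, choose $i\notin\{j,l\}$.
Then $\im u\subset H_i$, and Claim \ref{plane} gives $u(Z_i)\subset Z_i\cap\K x=0$. As $y_j\in Z_i\oplus\K x$, we get $uy_j=0$.
\end{proof}

In particular, the $D_i$ agree on $M$. Thus the $L_i$ all equal one space $L$, which is spanned by the $Z_i$. We identify $L$ with $\ol M$.
On $M=L\oplus\K x$, the members of $\cA$ restrict to the matrices $\left[\begin{smallmatrix}N&0\\ \Delta(N)&0\end{smallmatrix}\right]$,
where $N$ runs over $\cF$ and $\Delta(N)$ is a row determined by $N$.

\begin{claim}
The space $L$ is $\cV$-invariant.
\end{claim}

\begin{proof}
Fix $i$, a non-zero $z\in Z_i$, and a form $\varphi$ with $\varphi(L)=0$ and $\varphi(x)=1$. Write $h=h_i$.
By Claim \ref{plane} and Lemma \ref{chain}, $\cV$ contains some $v=z\otimes\varphi+w\otimes h$ with $w\in H_i$. We show that $w=0$.

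Suppose that $w\notin M$. Choose $f$ with $f(M)=0$ and $f(w)=1$, choose $y\in M$ with $h(y)=1$, and let $u\in\cA$ induce $y\otimes f$ modulo $x$.
By Claim \ref{vanish}, $u(M)=0$. So $u+v$ maps $x$ to $z$ and $z$ to $0$, and it exchanges $y$ and $w$ modulo $\Vect(x,z)$.
It has the eigenvalues $0$, $1$ and $-1$, which is impossible.

Hence $w=w_0+cx$, with $w_0\in Z_i$ and $c\in\K$. Combining $\cA$, $v$ and $\id-D_i$, and restricting to $M$, we see that
$$\begin{bmatrix}N+w_0\otimes h&z\\ \Delta(N)+ch&s\end{bmatrix}$$
has at most two eigenvalues in $\Kbar$, for all $N\in\cF$ and $s\in\K$.
Lemma \ref{four} first gives $\Delta(N)z=0$. As $i$ and $z$ were arbitrary, $\Delta=0$. The lemma then gives $c\,h(\cF z)=0$.
If $h(\cF z)=0$, then $z\otimes h\in\cF$ by Lemma \ref{every}(b), contrary to \eqref{goodform}. So $c=0$.

The members of $\cF+\K\,w_0\otimes h$ are now restrictions to $L$ of members of $\cV$. They have trace $0$ and at most two eigenvalues, hence only one.
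By Theorem \ref{bound}, $w_0\otimes h\in\cF$, and \eqref{goodform} gives $w_0=0$.

Thus $z\otimes\varphi\in\cV$, and $\varphi(\cV z)=0$ by Lemma \ref{pencil}.
The forms $\varphi$ span the annihilator of $L$, and the vectors $z$ span $L$. The claim follows.
\end{proof}

\subsection{Conclusion}

The space induced by $\cV$ on $L$ is $\ol2$-spec and contains $\cF$, so it is irreducible.
By Section \ref{size3} it is not optimal, and hence it equals $\cF$.
By Lemma \ref{every}(b), the members of $\cV$ that vanish on $L$ induce on $E/L$ a $\ol1^\star$-spec space $\cB$ of dimension
$$\binom n2+2-4-3(n-3)=\binom{n-3}2+1.$$
It contains the invertible operator induced by $\id-D_1$.
By Theorem \ref{star} in size $n-3$, either $\cB\simeq\K I_{n-3}\oplus\NT_{n-3}$, or $n=6$ and $\cB$ is exceptional.

In both cases $I_{n-3}\in\cB$. So, in a basis adapted to $L$, the space $\cV$ contains $0_3\oplus I_{n-3}$, and hence $I_3\oplus0_{n-3}$.
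If a member of $\cV$ had two distinct eigenvalues on $E/L$, adding a suitable multiple of $I_3\oplus0_{n-3}$ would create a third one.
The space induced by $\cV$ on $E/L$ is therefore $\ol1$-spec, and it equals $\cB$ by Theorem \ref{bound}(a).

Thus $\cV\subset\cF\vee\cB$, and the dimensions agree. So $\cV$ has type (II) or (IV).
This completes the induction, and the proofs of Theorems \ref{star}, \ref{two} and \ref{one}. \qed

\end{document}
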